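# A short self-contained proof of Jammes's Cheeger inequality for the Steklov problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jammes proved that on a compact weighted Riemannian manifold with boundary, a boundary isoperimetric constant $h'$ is positive and the first nonzero Steklov eigenvalue satisfies $\sigma_1\ge hh'/4$, where $h$ is the Cheeger constant. We prove both assertions in about a page, without eigenfunctions and without quoting any isoperimetric inequality. Positivity follows from a dimension count for geodesics crossing a hypersurface, together with the divergence theorem. The eigenvalue bound follows by integrating one linear inequality over level sets.

## 1. The theorem

Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with nonempty boundary and with interior $M^\circ$. Let $\gamma$ and $\rho$ be positive continuous functions on $M$ and $\partial M$ respectively. The first nonzero eigenvalue of the Steklov problem
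$$\operatorname{div}(\gamma\nabla f)=0\ \text{ in }M,\qquad \gamma\,\partial_\nu f=\sigma\rho f\ \text{ on }\partial M$$
is
$$\sigma_1=\inf\left\{\frac{\int_M|\nabla f|^2\gamma}{\int_{\partial M}f^2\rho}\ :\ f\in C^\infty(M),\ \ f|_{\partial M}\not\equiv0,\ \ \int_{\partial M}f\rho=0\right\}.\tag{1}$$
By density, the infimum over $H^1(M)$ is the same.

A *domain* is a nonempty open set $D\subset M^\circ$ with Lipschitz boundary. Nothing below changes if domains are also required to be connected or piecewise smooth. Put $\partial_ID=\partial D\cap M^\circ$ and $\partial_ED=\partial D\cap\partial M$, and write
$$V(D)=\int_D\gamma,\qquad P(D)=\int_{\partial_ID}\gamma,\qquad B(D)=\int_{\partial_ED}\rho .$$
Call $D$ *admissible* if $V(D)\le V(M)/2$. Define
$$h=\inf_{D\text{ admissible}}\frac{P(D)}{V(D)},\qquad h'=\inf_{D\text{ admissible}}\frac{P(D)}{B(D)},$$
where a quotient with zero denominator is $+\infty$. Small half-balls at the boundary show that both constants are finite.

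**Theorem (Jammes [J]).** *We have $h'>0$ and $\sigma_1\ge hh'/4$.*

Jammes assumes $\gamma\in C^{1,1}$; continuity is enough here. We also prove $h>0$ along the way.

## 2. Earlier proofs and what is new

**Earlier proofs.** The theorem is modelled on Cheeger's inequality [Ch]. It is a simpler and more explicit counterpart of an earlier bound of Escobar [E1]. Jammes's proof has two parts.

* For $h'>0$, he separates two cases, according to whether or not $|\partial_ED|\le(1-\varepsilon)|\partial M|$. In the first case he invokes Escobar's theorem [E2] that $|\partial_ID|/|\partial_ED|$ is bounded below. Escobar treats $\varepsilon=1/2$, and Jammes states that the proof extends to every $\varepsilon$. In the second case he invokes another isoperimetric fact: sets with at least half the volume have total boundary area bounded below. He then chooses $\varepsilon$ in terms of that bound.
* For the eigenvalue bound, he restricts an eigenfunction to the set where it is nonnegative and views it as an eigenfunction of a mixed Steklov–Dirichlet problem [A]. He then applies the Cauchy–Schwarz inequality and the coarea formula.

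Han, He and Hong [HHH] and Perrin [P] refined the bound by restricting the class of domains. The proof in [HHH] is the shortest I know of the eigenvalue bound. It is a condensed form of Jammes's eigenfunction argument, and it does not address positivity in general. Hassannezhad and Miclo [HM] treat higher eigenvalues, and Hua, Kamtue, Liu, Münch and Peyerimhoff [HKLMP] treat graphs. Both papers realise Steklov eigenvalues as limits of Laplace-type eigenvalues. See [CGGS, CCH] for recent accounts.

Positivity can also be deduced from the trace and Poincaré inequalities for functions of bounded variation. That route moves the work into those two theorems.

**What is new.** The contribution is the proof, and the main simplification is in the positivity statement.

1. Escobar's theorem, its extension to all $\varepsilon$, the second isoperimetric fact and the case distinction are all removed. They are replaced by one use of the divergence theorem and one observation: *a fixed smooth map covers $D\times(M^\circ\setminus D)$ by a $2n$-dimensional set whose volume is a constant times $|\partial_ID|$.* Escobar's theorem, for every $\varepsilon$, becomes a short corollary (Section 4).
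2. The eigenvalue bound is reduced to a single displayed computation for an arbitrary smooth function. It needs no existence or regularity theory for eigenfunctions, no nodal domain and no mixed boundary problem. This half is still Cheeger's level-set method, in a shorter arrangement.

**Credit for the ingredients.** Following geodesics across a separating hypersurface is a classical idea of Yau [Y], Croke [Cr], Gromov and Buser (see [Bu]); for convex domains see [DWZ]. Those works use comparison geometry to obtain explicit constants. We need only some constant, so we can change the metric and replace comparison geometry by the boundedness of a derivative on a compact set. The use of the divergence theorem is the usual one in trace inequalities. Subtracting a median (see, for example, [DM, Appendix A]) and completing a square (compare [G]) are standard devices in proofs of Cheeger's inequality.

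**Tools.** We use collar neighbourhoods, the Hopf–Rinow theorem, the divergence theorem, Sard's theorem and the coarea formula. We also use the fact that a map whose differential has norm at most $\Lambda$ multiplies $k$-dimensional volume by at most $\Lambda^k$.

## 3. Proof of the theorem

### Positivity

**Lemma.** *There is a constant $C$ such that every domain $D$ satisfies*
$$V(D)\,V(M\setminus D)\le C\,P(D),\tag{2}$$
$$B(D)\le C\,\big(V(D)+P(D)\big).\tag{3}$$

*Proof.* Since $M$ is compact, changing $g$, $\gamma$ or $\rho$ changes each quantity by a factor bounded above and below independently of $D$. So we may assume that $\gamma=\rho=1$ and that $g$ is a product metric near $\partial M$.

Attach the cylinder $\partial M\times[0,\infty)$ to $M$ to obtain a complete manifold $N$. Any two points of $M^\circ$ are joined by a geodesic of $N$ of length at most $L=\operatorname{diam}M$. This geodesic stays in $M^\circ$. Indeed, the height in the product region is affine along geodesics, so a geodesic that leaves $M^\circ$ never returns.

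Let $SM$ be the unit tangent bundle of $M$, with its standard (Sasaki) metric. The map
$$\Phi:SM\times[0,L]^2\to N\times N,\qquad \Phi(v,s,t)=\big(\exp(-sv),\ \exp(tv)\big)$$
is smooth on a compact set. Hence $\|d\Phi\|\le\Lambda$ for some constant $\Lambda$, which does not depend on $D$.

Let $E$ be the set of triples $(v,s,t)$ with $v$ based at a point of $\partial_ID$. It has dimension $(n-1)+(n-1)+2=2n$ and volume $|S^{n-1}|\,L^2P(D)$. A geodesic in $M^\circ$ from a point of $D$ to a point outside $D$ meets $\partial_ID$, so $\Phi(E)\supset D\times(M^\circ\setminus D)$. Therefore
$$V(D)\,V(M\setminus D)\le\Lambda^{2n}\,|S^{n-1}|\,L^2\,P(D),$$
which is (2).

For (3), fix a smooth vector field $X$ on $M$ that equals the outward unit normal on $\partial M$. If $\nu_D$ denotes the outward unit normal of $D$, the divergence theorem gives
$$B(D)=\int_D\operatorname{div}X-\int_{\partial_ID}\langle X,\nu_D\rangle\ \le\ \|\operatorname{div}X\|_\infty V(D)+\|X\|_\infty P(D).\tag{4}$$
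This proves the lemma. $\square$

Return to the original metric and densities. If $D$ is admissible, then $V(M\setminus D)\ge V(M)/2$. So (2) gives $V(D)\le C_1P(D)$ with $C_1=2C/V(M)$, and then (3) gives $B(D)\le C(C_1+1)P(D)$. Thus $h>0$ and $h'>0$.

### The eigenvalue bound

By the definitions of $h$ and $h'$, every admissible domain satisfies
$$h\,V(D)+h'B(D)\le2P(D).\tag{5}$$

Let $f$ be as in (1). Put $u=f-m$, where $m$ is a median of $f$ for the measure $V$. Thus $\{u>0\}$ and $\{u<0\}$ each have measure at most $V(M)/2$.

By Sard's theorem, almost every $t>0$ is a regular value of both $u^2$ and $u^2|_{\partial M}$. For such $t$, the set $D_t=\{u^2>t\}\cap M^\circ$ is a finite union of connected, piecewise smooth domains with disjoint closures. On each of them $u$ has constant sign, so each is admissible. Summing over them shows that (5) holds for $D_t$.

Now integrate over $t>0$, using Fubini's theorem on the left and the coarea formula on the right:
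$$h\int_Mu^2\gamma+h'\int_{\partial M}u^2\rho\ \le\ 2\int_M|\nabla(u^2)|\,\gamma\ \le\ h\int_Mu^2\gamma+\frac4h\int_M|\nabla u|^2\gamma .$$
The second inequality is $4ab\le ha^2+4b^2/h$ with $a=|u|$ and $b=|\nabla u|$.

The terms $h\int_Mu^2\gamma$ cancel. Moreover $\nabla u=\nabla f$, and $\int_{\partial M}u^2\rho=\int_{\partial M}(f^2+m^2)\rho$ because $\int_{\partial M}f\rho=0$. Hence
$$\frac{hh'}4\int_{\partial M}f^2\rho\le\int_M|\nabla f|^2\gamma .$$
By (1), $\sigma_1\ge hh'/4$. This completes the proof of the theorem. $\blacksquare$

## 4. The variant with Escobar's constant

Write $B_0=\int_{\partial M}\rho$. Jammes remarks that the theorem also holds if "admissible" is taken to mean $B(D)\le B_0/2$. The constant $h'$ is then Escobar's constant. Our proof covers this variant too.

For the eigenvalue bound, take $m$ to be a median of $f|_{\partial M}$ for the boundary measure with density $\rho$. Nothing else changes.

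For positivity, suppose more generally that $B(D)\le(1-\varepsilon)B_0$ for a fixed $\varepsilon\in(0,1)$. Subtracting the identity in (4) from the same identity for $M^\circ$ gives (3) for the complement of $D$. So, after enlarging $C$ if necessary,
$$\varepsilon B_0\le\int_{\partial M\setminus\partial_ED}\rho\ \le\ C\big(V(M\setminus D)+P(D)\big).$$
Multiplying by $V(D)$ and using (2) gives
$$\varepsilon B_0\,V(D)\le C\big(C+V(M)\big)P(D).$$
Thus $P(D)/V(D)$ is bounded below by a positive constant, and by (3) so is $P(D)/B(D)$. For $\varepsilon=1/2$ this is the positivity of both constants in the variant. For general $\varepsilon$ it is the extension of Escobar's theorem that [J] takes as an input.
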